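\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact scaling of distances in clustered and correlated networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean distance between nodes of degrees $k_i$ and $k_j$ has been reported to follow
$A-B\log(k_ik_j)$ whatever the correlations and clustering of a network. We settle this
question for networks made of an arbitrary fixed graph and a sparse layer of random links,
under a moment condition of Kesten--Stigum type. For a connected graph, the distance between
every pair of nodes is found up to an additive constant. The scaling law is proved with each
degree replaced by an explicit effective degree. For hubs we obtain $A$, $B$ and the whole
distribution with vanishing error. In scale-free networks with exponent $\gamma>3$ the average
over two degree classes is $A-B[\Phi(k)+\Phi(k')]+O(1)$, where $\Phi$ lies between $\ln k$ and
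$(\gamma-2)\ln k$, and essentially every such $\Phi$ occurs. Additivity is thus universal in
this class, while dependence on the product of degrees is not.
\end{abstract}
\maketitle

Distances are among the most studied characteristics of complex networks (see
\cite{AB,Hbook} for reviews). Most of this work concerns two nodes picked at random, whose
distance in a network of $N$ nodes with a finite branching factor $\kappa$ grows as $\ln N$.
Ho{\l}yst, Sienkiewicz, Fronczak, Fronczak and Suchecki \cite{H} asked how the distance depends
on the degrees of the two nodes. In model graphs and in social, biological and technological
data they found
\begin{equation}\label{old}
\langle l_{ij}\rangle=A-B\log(k_ik_j),
\end{equation}
and proposed that this holds for any degree distribution, correlations and clustering. Their
derivation is a branching estimate for uncorrelated networks, which gives $B=1/\log\kappa$,
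followed by an approximate correction for triangles.

For uncorrelated networks, approximate calculations refine $A$ and predict a log-periodic term
\cite{FFH,SFH}. Related calculations cover locally tree-like networks with correlations
\cite{MG,LJ}. A different slope in $\ln k$ was observed numerically in growing networks
\cite{DMO}. Rigorous limit laws for typical nodes are known in uncorrelated graphs
\cite{HHM,EHH}, multitype intersection graphs \cite{BRint}, and small worlds on circles and
homogeneous manifolds \cite{BR}. Leading-order results are available for preferential
attachment \cite{HZ} and for individual nodes of uncorrelated graphs \cite{BCT}. Each of these
results uses a specific local structure. When random links are added to a general connected
graph, the best estimate known to us is an $O(\ln N)$ bound on the diameter \cite{KRS}.

In this paper we prove an exact form of (\ref{old}) without prescribing the local structure.
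Let $G$ be any simple graph on $N$ nodes, called the \emph{backbone}, with distance $d$.
Terms with $d=\infty$ are omitted from all sums. Each node has a weight $s_v>0$, and the
\emph{mass} of a set is the sum of its weights. Put $S=\sum_vs_v$ and $p_v=s_v/S$. We add a
Poisson number, with mean $S/2$, of \emph{shortcuts} whose ends are drawn independently from
$p$. The distance in the resulting network is $l_{ij}$, its average over the shortcuts is
$\langle l_{ij}\rangle$, and $k_v=\deg_Gv+s_v$ is the expected degree. A backbone without
links gives the uncorrelated graph of \cite{NR}, and a ring gives the small world of \cite{NW}.
In general $G$ may contain hubs, cliques, communities and expanders.

Define the branching factor $\kappa$ and the \emph{effective degree} $w_v$ by
\begin{equation}\label{kappa}
\frac1S\sum_{x,y}s_xs_y\,\kappa^{-1-d(x,y)}=1,\qquad w_v=\sum_xs_x\,\kappa^{-d(v,x)} .
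\end{equation}
Thus $w$ is a decay centrality \cite{J} whose decay rate is fixed by $\kappa=\sum_vp_vw_v$.
The terms of the first equation form a symmetric probability distribution $Q(x,y)$ with
marginal $p_xw_x/\kappa$. Put $\xi=1+d(x,y)$ and $\mu=E_Q\xi$.

A family of networks is \emph{admissible} if $s_v\ge\epsilon$ and $\kappa\ge1+\epsilon$ for a
fixed $\epsilon>0$, and if
\begin{equation}\label{UI}
\lim_{K\to\infty}\sup E_Q[Z;\,Z>K]=0,\qquad Z=\xi+\ln^+w_x ,
\end{equation}
where the supremum is over the family. We show near the end that (\ref{UI}) holds whenever
$N^{-1}\sum_vw_v^{2+\epsilon}$ is bounded, and that its logarithmic part cannot be dropped.
All networks below belong to an admissible family. The constants $C,c>0$, and those implied
by $O(\cdot)$ and $\asymp$, depend only on that family.

Let $\sigma_v(a)$ be the mass at backbone distance $a$ from $v$. Let $a_v$ be independent
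random radii with $P(a_v=a)=\sigma_v(a)\kappa^{-a}/w_v$. They record the distance from which
$w_v$ is collected. With $\gamma_E$ denoting Euler's constant, put
\begin{equation}\label{ABL}
B=\frac1{\ln\kappa},\qquad
A=\frac12+\frac{\ln[(\kappa-1)\mu S]-\gamma_E}{\ln\kappa},\qquad
L=B\ln\frac{(\kappa-1)\mu S}{w_iw_j}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Take a sequence of networks and pairs $i,j$ with}
\begin{equation}\label{far}
d(i,j)-L\to\infty,\qquad L-a_i-a_j\to\infty\ \text{ in probability}.
\end{equation}
\emph{If $k_i,k_j\to\infty$, then $P(l_{ij}>t)=\exp(-\kappa^{t-L})+o(1)$ uniformly over
integers $t\ge0$. If also $d(i,j)<\infty$, then}
\begin{equation}\label{law}
\langle l_{ij}\rangle=A-B\ln(w_iw_j)+\Pi(L)+o(1),\qquad
\Pi(L)=\sum_{n\ge1}\frac{\mathrm{Im}\,[e^{2\pi\mathrm{i}nL}\,\Gamma(1+2\pi\mathrm{i}nB)]}{\pi n}.
\end{equation}
\emph{Without the assumption $k_i,k_j\to\infty$, Eq.~(\ref{law}) holds with error $O(1)$.}
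\medskip

The periodic term is small: $|\Gamma(1+\mathrm{i}y)|^2=\pi y/\sinh\pi y$ gives $|\Pi|<0.02$
for $\kappa\le10$.

Pairs that violate (\ref{far}) can also be treated. Let $u(q)$ be the probability that some
partial sum of independent copies of $\xi$ equals $q$, with $u(0)=1$. Define
\begin{equation}\label{Lam}
U(r)=\sum_{0\le q\le r}\kappa^qu(q),\qquad
\Lambda_{ij}(t)=\frac1S\sum_{a,b\ge0}\sigma_i(a)\,\sigma_j(b)\,U(t-1-a-b),
\end{equation}
and let $t_{ij}$ be the first integer $t$ with $\Lambda_{ij}(t)\ge1$.

\medskip\noindent\textbf{Theorem 2.} \emph{For every pair with $d(i,j)<\infty$ and every $r\ge0$,}
\begin{equation}\label{all}
P\big(|l_{ij}-\min\{d(i,j),t_{ij}\}|\ge r\big)\le Ce^{-cr}.
\end{equation}
\emph{Moreover $P(l_{ij}>t)-e^{-\Lambda_{ij}(t)}\to0$ as $\min(s_i,s_j)\to\infty$, uniformly
over all pairs and all integers $0\le t<d(i,j)$.}
\medskip

The data of \cite{H} are averages over nodes with given degrees. For $k$ a power of two let
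$V_k=\{v:k\le k_v<2k\}$. Let $\Phi(k)$ be the average of $\ln w_v$ over $V_k$, and let
$\langle l\rangle_{kk'}$ be the average of $\langle l_{ij}\rangle$ over $V_k\times V_{k'}$.

\medskip\noindent\textbf{Theorem 3.} \emph{(a) Suppose that the backbones are connected, that
$s_v\ge\epsilon k_v$, and that $E_Q\kappa^{\zeta\xi}\le C$ for a fixed $\zeta\in(0,1)$. Suppose
that $|V_k|\asymp Nk^{1-\gamma}$, with $\gamma>3$, for $k$ between a constant $k_0$ and a fixed
power of $N$. Then there is $\eta>0$ such that, for $k_0\le k,k'\le N^\eta$,}
\begin{equation}\label{class}
\langle l\rangle_{kk'}=A-B[\Phi(k)+\Phi(k')]+O(1),\qquad
\ln k-C\le\Phi(k)\le(\gamma-2)\ln k+C .
\end{equation}
\emph{As $k,k'\to\infty$, the $O(1)$ term is at most $\max|\Pi|+o(1)$ in absolute value.}

\emph{(b) Let $1\le\theta<\gamma-2$. Let $\phi$ be any function, possibly depending on the
network size, with $\ln k\le\phi(k)\le\theta\ln k$ and $|\phi(2k)-\phi(k)|\le C_0$. There are
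networks satisfying the assumptions of (a) with $\Phi=\phi+O(1)$. All their constants depend
only on $\gamma$, $\theta$ and $C_0$.}
\medskip

To derive these results we count the ways of travelling between two nonempty sets of nodes
$I$ and $J$. The quantities $d(I,J)$, $l_{IJ}$, $\sigma_I$ and $\Lambda_{IJ}$ are defined as
for single nodes, using distances to sets. A \emph{route} is a sequence of nodes
$\rho=(x_1,y_1,\dots,x_n,y_n)$ with $n\ge1$. Its length and weight are
\begin{equation}
|\rho|=d(I,x_1)+\sum_{m=1}^{n-1}d(y_m,x_{m+1})+d(y_n,J)+n,\qquad
\omega(\rho)=\prod_{m=1}^n\frac{s_{x_m}s_{y_m}}S .
\end{equation}
A \emph{realization} of $\rho$ is a sequence of $n$ distinct shortcuts, each given a direction,
in which the $m$th leads from $x_m$ to $y_m$. The mean number of realizations is
$(S/2)^n2^n\prod_mp_{x_m}p_{y_m}=\omega(\rho)$. The distance $l_{IJ}$ is the minimum of
$d(I,J)$ and the lengths of all realized routes.

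Call $(y_m,x_{m+1})$ the $m$th \emph{leg} of $\rho$, and let $r$ be the sum of $\xi$ over the
legs. Then
\begin{equation}\label{tilt}
\omega(\rho)=\frac{s_{x_1}s_{y_n}}S\,\kappa^r\prod_{m=1}^{n-1}Q(y_m,x_{m+1}),\qquad
|\rho|=d(I,x_1)+r+1+d(y_n,J).
\end{equation}
Hence $\Lambda_{IJ}(t)$ is the total weight of the routes of length at most $t$.

\medskip\noindent\textbf{Lemma 1.} \emph{We have $\kappa\le C$, $S\asymp N$, and
$U(r)\asymp\kappa^r$ for $r\ge0$. Moreover $\psi(r):=(\kappa-1)\mu\,\kappa^{-r-1}U(r)\to1$ as
$r\to\infty$, uniformly over the family.}

\emph{Proof.} The marginal of $Q$ gives $Q(w_x\le K)\le K/\kappa$. By (\ref{UI}) the left side
exceeds $1/2$ for a fixed $K$, so $\kappa\le C$. Next,
$\epsilon\le S/N\le\sum_vs_v^2/S=\kappa\,Q(\xi=1)$. This gives $S\asymp N$ and $Q(\xi=1)\ge c$.

For the limit we make the argument of \cite{EFP} uniform. We have
$\sum_qu(q)z^q=1/[(1-z)H(z)]$, where $H(z)=\sum_{q\ge0}Q(\xi>q)z^q$. By (\ref{UI}), the
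coefficient sequences of the functions $H$ have compact closure in $\ell^1$. Each element of
the closure comes from a distribution with an atom at $1$, so it has no zero in $|z|\le1$.
By Wiener's lemma it is invertible in the convolution algebra $\ell^1$. Inversion is
continuous, so the coefficients of the functions $1/H$ are uniformly summable. Their partial
sums are $u(q)$, and therefore $u(q)\to1/H(1)=1/\mu$ uniformly. The remaining claims follow from
$\kappa^{-r}U(r)=\sum_{q=0}^r\kappa^{-q}u(r-q)$, together with $u\le1$, $U(r)\ge1$ and
$\mu\le C$. $\square$
\medskip

The main step is to show that overlaps between routes hardly affect the shortest one. This has
to be done without control over the growth of the backbone around $I$ and $J$. Let $s_*$ be the
smaller of the masses of $I$ and $J$.

\medskip\noindent\textbf{Lemma 2.} \emph{There is a nondecreasing function $\delta$, depending
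only on the family, with $\delta(h)\to0$ as $h\to0$ and the following property. Let
$0\le t<d(I,J)$, $\Lambda=\Lambda_{IJ}(t)$ and $h=\Lambda/s_*$. Then}
\begin{equation}\label{sand}
P(l_{IJ}>t)\ge e^{-\Lambda},\qquad
P(l_{IJ}>t)\le e^{-[1-\delta(h)]\Lambda}\quad\text{if }h\le1 .
\end{equation}

\emph{Proof.} We use a continuous version of the ordering argument of Boppana and Spencer
\cite{BS}, with a truncation along the route in the spirit of \cite{LPP}. Two facts about
Poisson processes are needed \cite{LP}. By the Mecke formula, the mean number of realizations
of $\rho$ with a given property is $\omega(\rho)$ times the probability that the property holds
for a realization planted into an independent copy of the shortcuts, the \emph{background}.
By the Harris inequality, decreasing events are positively correlated.

Assume $t\ge1$, the case $t=0$ being trivial, and fix $K\ge1$. Consider a route with
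$|\rho|\le t$. Give each of the positions $I,x_1,y_1,\dots,y_n,J$ a time $\tau$, equal to the
length of $\rho$ up to that position. The two positions in leg number $m$ are called
\emph{stops}, and have ranks $m$ and $m'=n-m$. A stop satisfies $m\le\tau\le|\rho|-m'$. Call
$\rho$ \emph{regular} if its stops satisfy
\begin{align*}
&\text{(i)}&& w_z\le K\kappa^{\min\{m(z),m'(z)\}/2},\\
&\text{(ii)}&& d(I,z)>t-m'(z)\quad\text{and}\quad d(z,J)>t-m(z),\\
&\text{(iii)}&& d(z,\bar z)>t-m(z)-m'(\bar z)\quad\text{if $z$ is in an earlier leg than $\bar z$.}
\end{align*}
A \emph{bypass} of $\rho$ is a route realized in the background that joins two positions and is
no longer than their time difference. Only the following pairs of positions count: two stops;
a stop and one of $I,J$; the pair $I,x_1$; and the pair $y_n,J$. Let $\beta(\rho)$ be the
probability that a bypass exists.

\emph{Step 1: uniqueness.} Plant a regular route $\rho$. Suppose the background contains no
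bypass and no route from $I$ to $J$ shorter than $\rho$. We claim that every other realization
from $I$ to $J$ that uses a planted shortcut is longer than $\rho$.

Cut such a realization at the planted shortcuts that it uses. Each remaining piece joins two
different positions, and is either a backbone geodesic or a background route. Call a piece
\emph{spanning} if it joins $\{I,x_1\}$ to $\{y_n,J\}$. A spanning piece is at least as long as
the time difference of its ends. Otherwise it would extend along the backbone to a connection
from $I$ to $J$ shorter than $\rho$, contrary to our assumption and to $d(I,J)>t$. Every other
piece is strictly longer than the time difference, unless it is one of the $n+1$ backbone
stretches of $\rho$ itself. This follows from (ii), (iii) and the absence of bypasses, after
extending a piece between $x_1$ and a stop to $I$, and a piece between a stop and $y_n$ to $J$.

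The length of the realization is therefore at least the total variation of $\tau$ along it,
which is at least $|\rho|$. In case of equality $\tau$ never decreases, so all planted
shortcuts are crossed forwards. A spanning piece would then run from $I$ to $J$, leaving no
planted shortcut in use, or from $y_n$ to $x_1$, decreasing $\tau$. So all pieces are stretches
of $\rho$, and the realization is the planted one. This proves the claim.

\emph{Step 2: the first realization.} Give the shortcuts independent uniform labels in
$(0,1)$. The \emph{key} of a realization is its length plus the label of its first shortcut.
Let $F(\alpha)$ be the probability that all realizations from $I$ to $J$ have keys above
$\alpha$. Then $F(1)=1$ and $F(t+1)=P(l_{IJ}>t)$. Keys have a locally bounded mean density, so
$F$ is absolutely continuous.

Let $q<\alpha<q+1$ with an integer $q\le t$. A planted realization with key $\alpha$ can be
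minimal only if the background has no smaller key. Conversely, by Step 1 it is the unique
minimizer if it is regular, has no bypass, and all background keys exceed $\alpha$. The last
two events are decreasing. The Mecke formula and the Harris inequality give, for almost every
$\alpha$,
\[
F(\alpha)\sum_{|\rho|=q,\ \rho\text{ regular}}\omega(\rho)[1-\beta(\rho)]
\ \le\ -F'(\alpha)\ \le\ F(\alpha)\sum_{|\rho|=q}\omega(\rho).
\]
Let $\Omega$ be the weight of the irregular routes of length at most $t$. Integration yields
\begin{equation}\label{haz}
e^{-\Lambda}\le P(l_{IJ}>t)\le
\exp\Big(-\Lambda+\Omega+\sum_{\rho\text{ regular}}\omega(\rho)\beta(\rho)\Big).
\end{equation}

\emph{Step 3: irregular routes.} Put $f_I(\tau)=\sum_{a\le\tau}\sigma_I(a)\kappa^{\tau-a}$.
Keeping only $b=0$ in (\ref{Lam}) and using Lemma 1, we get
\begin{equation}\label{key}
f_I(\tau)/S\le Ch\,\kappa^{\tau-t}\quad(0\le\tau<t),\qquad \kappa^t/S\le Ch .
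\end{equation}
The second bound is the case $\tau=0$. The same bounds hold for $J$.

In (\ref{tilt}), fix $x_1$, $y_n$, $r$, the first $m$ legs and the last $m'$ legs. Summing over
the number and values of the legs between them gives a factor $u(\cdot)\le1$. Also, by Lemma 1,
the sum of $s_{x_1}s_{y_n}\kappa^r/S$ over the allowed $x_1,y_n,r$ is at most $C\Lambda$. Hence
the routes whose leg of a given rank, counted from either end, lies in a set $X$ have weight at
most $C\Lambda\,Q(X)$. For the $m$th leg from the start together with a later leg that is
$m'$th from the end, the same holds with $Q\otimes Q$.

The routes violating (i) thus have weight at most
\[
C\Lambda\sum_{m\ge1}Q(w_x>K\kappa^{m/2})\le C\Lambda\,E_Q\ln^+(w_x/K).
\]
At a stop satisfying (i), the marginal of $Q$ is at most $K\kappa^{\min\{m,m'\}/2}p_z$. By
(\ref{key}), the nodes with $d(I,z)\le t-m'$ have $p$-measure at most $Ch\kappa^{-m'}$, and
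likewise for $J$. By (\ref{kappa}), the pairs with $d(z,\bar z)\le t-m-m'$ have
$(p\otimes p)$-measure at most $\kappa^{t-m-m'+1}/S\le Ch\kappa^{-m-m'}$. Summing the geometric
series in $m$ and $m'$ gives
\begin{equation}\label{Om}
\Omega\le C\Lambda\,\big[E_Q\ln^+(w_x/K)+K^2h\big].
\end{equation}

\emph{Step 4: bypasses.} Let $\rho$ be regular. Take a stop $z$ and a later stop $\bar z$,
possibly in the same leg, and write $m=m(z)$, $m'=m'(\bar z)$. By (\ref{Lam}), (i) and
(\ref{key}), the mean numbers of bypasses from $z$ to $\bar z$ and from $I$ to $\bar z$ are at most
\[
Cw_zw_{\bar z}\,\kappa^{t-m-m'}/S\le CK^2h\,\kappa^{-(m+m')/2}
\quad\text{and}\quad
Cw_{\bar z}f_I(t-m')/S\le CKh\,\kappa^{-m'/2}.
\]
Bypasses from a stop to $J$ are symmetric. Together these contribute at most $CK^2h$ to
$\beta(\rho)$.

It remains to treat the two ends. Let $\rho_0$ be a route from $I$ to $x_1$ of length at most
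$d(I,x_1)$. The concatenation $\rho_0\rho$ is a route from $I$ to $J$ of length at most $t$ and
weight $\omega(\rho_0)\omega(\rho)$. In it $x_1$ is a stop with $m'=n$ and $d(I,x_1)\le t-n$,
so the first inequality in (ii) fails there. It fails in no later leg, because $\rho$ is
regular. Thus $\rho_0\rho$ is irregular and determines both $\rho_0$ and $\rho$, which gives
$\sum\omega(\rho_0)\omega(\rho)\le\Omega$. The same applies to the pair $y_n,J$.

The sum in (\ref{haz}) is therefore at most $CK^2h\Lambda+2\Omega$. For $h\le1$ choose
$K=h^{-1/4}$. Then (\ref{haz}) and (\ref{Om}) give (\ref{sand}) with
$\delta(h)=C[h^{1/2}+\sup E_Q\ln^+(h^{1/4}w_x)]$, which tends to zero by (\ref{UI}). $\square$

\medskip\noindent\textbf{Lemma 3.} \emph{For all $I$, $J$ and $t\ge0$,}
\begin{equation}\label{tail}
P(l_{IJ}>t)\le e^{-c\min\{\Lambda_{IJ}(t),\,s_*\}},\qquad
P(l_{IJ}>t)\le e^{-\Lambda_{IJ}(t)}+o(1),
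\end{equation}
\emph{where the error tends to zero uniformly as $s_*\to\infty$.}

\emph{Proof.} We may assume $t<d(I,J)$. Fix $h_0\in(0,1]$ with $\delta(h_0)\le1/2$. If
$\Lambda_{IJ}(t)\le h_0s_*$, the first bound follows from Lemma 2. Otherwise let $t_1\le t$ be
the first integer with $\Lambda_{IJ}(t_1)>h_0s_*$. Since $U(r)\le CU(r-1)$ for $r\ge1$, we have
$\Lambda_{IJ}(t_1)\le\lambda+C\Lambda_{IJ}(t_1-1)$, where $\lambda$ is the weight of the routes
of length $t_1$ with $n=1$. So $\lambda\ge cs_*$ or $\Lambda_{IJ}(t_1-1)\ge cs_*$. In the first
case, the number of shortcuts realizing such a route is Poisson with mean at least $\lambda/2$.
In the second case, apply Lemma 2 at $t_1-1$. Either way $P(l_{IJ}>t)\le e^{-cs_*}$.

For the second bound, use Lemma 2 when $\Lambda_{IJ}(t)\le\sqrt{s_*}$, noting that
$e^{-(1-\delta)\Lambda}-e^{-\Lambda}\le\delta$ for $\delta\le1/2$. Otherwise use the first
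bound. $\square$
\medskip

\emph{Proof of Theorem 2.} The second assertion follows from (\ref{sand}) and (\ref{tail}).
Lemma 1 gives $\Lambda_{ij}(t+r)\ge c\kappa^r\Lambda_{ij}(t)$. So for
$t<\min\{d(i,j),t_{ij}\}$ we have $P(l_{ij}\le t)\le\Lambda_{ij}(t)\le C\kappa^{t-t_{ij}}$,
which is the lower tail in (\ref{all}).

Since $l_{ij}\le d(i,j)$, for the upper tail it suffices to consider $t_{ij}+3r<d(i,j)$. Let
$I$ and $J$ be the backbone balls of radius $r$ around $i$ and $j$. Each contains at least
$r+1$ nodes, so $s_*\ge\epsilon r$. Also $l_{ij}\le2r+l_{IJ}$ and
$\Lambda_{IJ}(t_{ij}+r)\ge\Lambda_{ij}(t_{ij}+r)\ge c\kappa^r$. Lemma 3 gives
$P(l_{ij}>t_{ij}+3r)\le e^{-cr}$. $\square$
\medskip

\emph{Proof of Theorem 1.} Equation (\ref{Lam}) can be written as
\begin{equation}\label{fact}
\Lambda_{ij}(t)=\kappa^{t-L}\,E\,\psi(t-1-a_i-a_j).
\end{equation}
By (\ref{far}) and Lemma 1, $\Lambda_{ij}(t)=\kappa^{t-L}[1+o(1)]$ for $t=L+O(1)$. Hence
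$t_{ij}=L+O(1)$, and (\ref{all}) proves the last assertion.

Now let $k_i,k_j\to\infty$. Then $w_i,w_j\to\infty$, since $w_v\ge s_v+\epsilon\deg_Gv/\kappa$.
Let $I$ be the smallest backbone ball around $i$ with mass at least $\sqrt{w_i}$, and let $r_i$
be its radius. It exists because the component of $i$ has mass at least $w_i$. By minimality,
$P(a_i<r_i)\le w_i^{-1/2}$. Define $J$ and $r_j$ in the same way.

The quantity $\Lambda_{IJ}(t-r_i-r_j)$ is at least the part of (\ref{fact}) with $a_i\ge r_i$
and $a_j\ge r_j$. As $\psi$ is bounded, this part is $\kappa^{t-L}[1+o(1)]$ for $t=L+O(1)$.
Since $l_{ij}\le r_i+r_j+l_{IJ}$, Lemma 3 gives $P(l_{ij}>t)\le\exp(-\kappa^{t-L})+o(1)$.
The matching lower bound is (\ref{sand}) for the pair $i,j$. Monotonicity in $t$ makes the
estimate uniform.

If $d(i,j)<\infty$, the exponential tails (\ref{all}) allow summation over $t$. We obtain
$\langle l_{ij}\rangle=E\lceil L+B\ln Y\rceil+o(1)$, where $Y$ is a standard exponential
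variable. For noninteger $x$ we have
$\lceil x\rceil=x+\frac12+\sum_{n\ge1}\sin(2\pi nx)/(\pi n)$, and the partial sums of this
series are uniformly bounded. Now $E\ln Y=-\gamma_E$ and
$EY^{\mathrm{i}y}=\Gamma(1+\mathrm{i}y)$ give (\ref{law}). $\square$
\medskip

We turn to the effect of correlations and loops on averages over degree classes.

\emph{Proof of Theorem 3.} (a) Put $\tilde w_v=\sum_xs_x\kappa^{-(1-\zeta)d(v,x)}$. Then
$\tilde w_v=w_vE\kappa^{\zeta a_v}$ and
$\sum_vp_v\tilde w_v=\kappa^{1-\zeta}E_Q\kappa^{\zeta\xi}\le C$. Choose
$\eta\le\zeta^2/(8\gamma)$ so small that $N^\eta$ is within the range of the power law, and put
$R=N^{\gamma\eta}$. Draw $i\in V_k$ and $j\in V_{k'}$ uniformly and independently. Each takes a
value $v$ with probability at most $CN^{(\gamma-1)\eta}p_v$. Markov's inequality, applied to
$\tilde w$ and to $\kappa^{-(1-\zeta)d(i,j)}$, gives
\[
P(\max\{\tilde w_i,\tilde w_j\}>R)\le CN^{-\eta},\qquad
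P\big(d(i,j)\le(1+\zeta)B\ln N\big)\le CR^2N^{-\zeta^2}.
\]
For a pair outside these two events,
\[
\tfrac34B\ln N-C\le L\le B\ln N+C,\qquad
P\big(a_i>\tfrac14B\ln N\big)\le CRN^{-\zeta/4}\to0,
\]
and likewise for $a_j$. So (\ref{far}) holds uniformly for all but a fraction $CN^{-c}$ of the
pairs. For the other pairs, $|L|$ and $\langle l_{ij}\rangle$ are $O(\ln N)$, because
$\epsilon\le w_v\le S$ and $t_{ij}\le C\ln N$. Averaging (\ref{law}) gives the formula for
$\langle l\rangle_{kk'}$ and the statement on its error.

The lower bound on $\Phi$ follows from $w_v\ge s_v\ge\epsilon k$. Since
$\sum_vs_vw_v=\kappa S$, the average of $w_v$ over $V_k$ is at most
$\kappa S/(\epsilon k|V_k|)\le Ck^{\gamma-2}$. Jensen's inequality gives the upper bound.

(b) Put $D=\lceil2\theta\rceil$ and $g_k=\lceil(e^{\phi(k)}/k)^{1/D}\rceil$. A \emph{block} of
type $k$ is the graph on the words of length $D$ over $g_k$ letters, in which words differing
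in one place are linked. It has $g_k^D\asymp e^{\phi(k)}/k$ nodes, diameter at most $D$, and
degree at most $D\sqrt k$.

Let $M$ be large. For each power of two $k$ with $k_0\le k\le M^{1/(4\gamma)}$, take
$\lceil Mk^{1-\gamma}/g_k^D\rceil\ge c\sqrt M$ blocks of type $k$. Arrange all blocks in a row
in order of increasing type, and join consecutive blocks by one link. In a block of type $k$
put $s_v=k-\deg_Gv$. For a large enough constant $k_0$ we have $s_v\ge k/2\ge4$. Then $k_v=k$,
$N\asymp M$, $|V_k|\asymp Nk^{1-\gamma}$ and $\kappa\ge4$.

A block of type $k$ has mass of order $e^{\phi(k)}$, and so do the blocks of the two adjacent
types. Blocks $m$ places apart are at distance at least $m$, so all other types are at distance
at least $c\sqrt M$. With $\zeta=1/2$ it follows that, for $v\in V_k$,
\[
w_v\le\tilde w_v\le\sum_xs_x2^{-d(v,x)}\le Ce^{\phi(k)}\le Ck^\theta .
\]
Hence $\sum_vp_v\tilde w_v^{1+\epsilon}\le C\sum_kk^{2-\gamma+\theta(1+\epsilon)}\le C$ for small
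$\epsilon$, the sum being over powers of two. This bounds $\kappa$, $E_Q\kappa^{\xi/2}$ and
$E_Qw_x^\epsilon$, so the family is admissible and satisfies the assumptions of (a). The block
containing $v$ alone gives $w_v\ge c\kappa^{-D}e^{\phi(k)}$. Thus $\Phi=\phi+O(1)$. $\square$
\medskip

We now justify the two remarks made after (\ref{UI}). Suppose that
$N^{-1}\sum_vw_v^{2+\epsilon}\le C$. Since $s_v\le w_v$ and $S\ge\epsilon N$, we have
$E_Qw_x^\epsilon\le C$, which handles $\ln^+w_x$. Next, $\xi$ counts the nodes $z$ on a geodesic
from $x$ to $y$, and each of them satisfies $d(x,z)+d(z,y)=d(x,y)$. Let $w_z^{(r)}$ be the part
of $w_z$ coming from distances above $r$. Summing over $z$ gives
\[
\mu\le\frac1{\kappa S}\sum_zw_z^2\le C,\qquad
E_Q[\xi;\,\xi>2r+1]\le\frac2{\kappa S}\sum_zw_zw_z^{(r)} .
\]
Moreover $S^{-1}\sum_zw_z^{(r)}\le\epsilon^{-1}\kappa\,Q(\xi>r)\le C/r$. Splitting the last
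displayed sum at $w_z=\sqrt r$ bounds it by $C(r^{-1/2}+r^{-\epsilon/2})$, and (\ref{UI})
follows. In particular (\ref{UI}) holds for all vertex-transitive backbones of fixed degree
$\Delta$ with a fixed common weight $s$, because there $w_v=\kappa\le\Delta+s$.

To see that the logarithmic part is needed, take a backbone without links and independent
identically distributed weights $s\ge2$ with $Es^2<\infty=E(s^2\ln s)$. Fix the weights of $i$
and $j$. Their neighborhoods converge to branching processes. By the Kesten--Stigum theorem
\cite{LPP}, the masses $M_i,M_j$ of their $r$th shells are $o(\kappa^r)$ in probability, when
first $N\to\infty$ and then $r\to\infty$. Given these neighborhoods, the mean number of routes
of length at most $t_{ij}-2r$ between the shells through unexplored shortcuts is
$O(M_iM_j\kappa^{-2r})$. So $P(l_{ij}\le t_{ij})\to0$ however large $s_i$ and $s_j$ are, and the
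second assertion of Theorem 2 fails.

These results can be compared with (\ref{old}). That relation is recovered whenever $w_v/k_v$
tends to a constant for large degrees. For example, let the backbone consist of disjoint
cliques of a fixed size $g$, with weights constant on each clique, and put
$\kappa_0=\sum_vs_v^2/S$. Then (\ref{kappa}) gives
\begin{equation}
\kappa=\tfrac12\Big[\kappa_0+\sqrt{\kappa_0^2+4(g-1)\kappa_0}\Big],\qquad
w_v=\frac{\kappa}{\kappa_0}\,s_v,\qquad \mu=2-\frac{\kappa_0}{\kappa}.
\end{equation}
Theorem 1 then gives the distribution of the distance between hubs in different cliques with
$k_ik_j=o(N)$, with the effect of triangles included exactly. The case $g=1$ is the
uncorrelated network.

On the other hand, $\phi(k)=\theta\ln k$ in Theorem 3(b) produces the slope $\theta B$ in
$\ln(kk')$, while the coefficient of $\ln N$ remains $B$. The product form itself fails for
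$\phi(k)=\ln k+(\theta-1)\ln^+(k/k_1)$, where $\theta>1$ and $k_1\le N^{\eta/2}$ is a power of
two of order $N^{\eta/2}$. The degree pairs $(k_1,k_1)$ and $(k_0,k_1^2/k_0)$ have the same
product, but
\begin{equation}
\langle l\rangle_{k_1,k_1}-\langle l\rangle_{k_0,\,k_1^2/k_0}=(\theta-1)B\ln k_1+O(1),
\end{equation}
which is of the same order $\ln N$ as the distances themselves. Nodes of equal degree are here
further apart. A deviation of this sign was reported in \cite{H} for a co-authorship network.
We have not tested whether it has the same cause.

In conclusion, adding random links to an arbitrary graph produces an exact logarithmic law for
distances, provided that (\ref{UI}) and (\ref{far}) hold. The variable in this law is the
effective degree, and correlations and loops enter only through $w_i$, $w_j$, $\kappa$ and
$\mu$. In terms of ordinary degrees the law remains additive, but it need not depend on their
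product alone. The theorems do not cover networks with a diverging branching factor, such as
those with $\gamma\le3$. For nodes of bounded degree they determine the mean distance only up
to an additive constant.

\end{document}
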